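# Min Sum Vertex Cover Beyond the Linear Programming Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

Min sum vertex cover (MSVC) asks for an ordering of the vertices of a graph that minimizes the sum, over all edges, of the time at which the edge is first touched. The best known approximation ratio is $16/9$, which is also the integrality gap of the natural linear program. For ordinary vertex cover, the Unique Games Conjecture says that no polynomial-time algorithm beats the linear program. We show that MSVC behaves differently.

We prove two results. (1) A *cone program*, which couples time-indexed linear constraints with semidefinite ones, yields a randomized $5/3$-approximation for all edge-weighted graphs. (2) Under the Unique Games Conjecture, MSVC is NP-hard to approximate within $1.236$, even in unweighted simple graphs. The previous hardness bound was $1.0748$.

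## 1 Introduction

Many covering problems come with a notion of time: the solution is built one element at a time, and each demand waits until it is served. MSVC is the basic problem of this kind on graphs. It arose in a heuristic for speeding up semidefinite programming (SDP) solvers [BM01]. Feige, Lovász and Tetali [FLT04] began the study of its approximability with a 2-approximation based on a time-indexed linear program (LP). Bansal, Batra, Farhadi and Tetali [BBFT21] obtained the ratio $16/9$ and proved that this LP can give nothing better.

This leaves the question whether $16/9$ is a limit of the problem or only of the LP. For vertex cover, the two limits coincide under the Unique Games Conjecture (UGC) [KR08]. For MSVC, SDP is known to help on regular graphs [FLT04, Sta22], where most of the cost is incurred at one time scale. General graphs have many time scales, and the sets of vertices chosen at different times must be nested.

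We answer the question with an idea that Cheung, Henzinger, Hoefer and Starnberger [CHHS15] developed for auctions with conflicting bidders. They tie the marginals of an allocation LP to the vectors of an independent set SDP in a single cone program. In their rounding, the size of a marginal determines whether the gain comes from a Gaussian threshold or from inflating the LP solution. We apply this idea to the allocation of time slots to vertices.

### 1.1 Orderings and Cover Times

The input is a loopless graph $G=(V,E)$ with $n$ vertices and positive integer edge weights $w_e$. An ordering is a bijection $\pi:V\to\{1,\dots,n\}$. It covers the edge $e=uv$ at time $C_e=\min\{\pi(u),\pi(v)\}$. For real $t\ge0$, let $U_\pi(t)$ be the total weight of the edges with $C_e>t$. The goal is to minimize
$$\operatorname{cost}(\pi)=\sum_e w_eC_e=\int_0^\infty U_\pi(t)\,dt .$$
We fix an optimal ordering $\pi^*$, and write $\mathrm{OPT}$ for its cost and $U^*$ for $U_{\pi^*}$.

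Throughout, $Z$ is a standard normal variable with distribution function $\Phi$. "With high probability" means with probability $1-2^{-\Omega(n)}$.

### 1.2 Our Contribution

We give a $5/3$-approximation algorithm for MSVC (Theorem 1), so the LP gap is not the approximation threshold. The algorithm gives each vertex a single vector, which records whether the vertex is scheduled before or after its own median time. Using one vector for all times keeps the chosen sets nested. When the vector says little about an edge, the marginals of its endpoints are far from $1/2$, and inflating them makes up for it.

We also show that MSVC is hard to approximate within $1.236$ under the UGC (Theorem 9). The two bounds do not meet, and the exact threshold remains open.

### 1.3 Related Work

Feige et al. [FLT04] proved that MSVC is APX-hard. Barenholz, Feige and Peleg [BFP06] lowered the ratio 2 to about $1.999946$. The ratio $16/9$ of [BBFT21] is still listed as the best known in [AS26]. Stanković [Sta22] proved hardness $1.014$ under the UGC, raised to $1.0748$ in a later version, and gave a $1.225$-approximation for regular graphs. Biniaz et al. [BDM+26] study the relation between MSVC and minimum vertex covers.

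Several of our tools come from earlier work. The SDP part of [CHHS15] is due to Halperin [Hal02]. Scheduling by quantiles of a fractional solution is known as $\alpha$-point rounding [PSW98]. Conditioning to reduce global correlation is from [BRS11, RT12], and Raghavendra and Tan [RT12] combine it with Gaussian thresholds that have prescribed marginals. Reducing a latency objective to bounded time windows follows Sitters [Sit14].

Our hardness proof starts from the graphs of Austrin, Khot and Safra [AKS11]. Disjoint unions of components of decreasing density already appear in the LP gap of [BBFT21] and in the reduction of [Sta22].

## 2 Reduction to Bounded Windows via Shifting

Our main result is the following.

**Theorem 1.** *There is a randomized polynomial-time algorithm that returns, with high probability, an ordering of cost at most $\frac53\,\mathrm{OPT}$.*

We derive it from a statement about a time window whose endpoints have a constant ratio. That statement is proved in Section 3. Let
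$$\beta=\frac{47}{30},\qquad \gamma=\frac{17}{16},\qquad\text{so that}\quad \beta\gamma=\frac{799}{480}<\frac53 .$$

**Theorem 2.** *Fix $\epsilon\in(0,1)$ and an integer $L\ge6$. Given an integer $1\le a\le n$, let $b=La$. In randomized polynomial time one can find, with high probability, an ordering $\pi$ such that*
$$\int_{5a}^{b}U_\pi\ \le\ (1+\epsilon)\beta\gamma\Big(aU^*(a)+\int_a^bU^*\Big)+\frac{\epsilon}{n}.$$

**Proof of Theorem 1:** Let $k=1/\epsilon\ge10$ be a constant integer. We try every shift $r\in\{0,\dots,k-1\}$ and return the best result. Set $a_{-1}=0$, $a_j=k^{jk+r}$ for $j\ge0$, and $b_j=ka_{j+1}$ for $j\ge-1$. Let $J$ be the first index with $b_J\ge n$.

For $0\le j\le J$, obtain $\pi_j$ from Theorem 2 with $a=a_j$ and $L=k^{k+1}$. Since $b_{-1}$ is a constant, we can find $\pi_{-1}$ minimizing $\int_0^{b_{-1}}U_\pi$ by enumerating prefixes. Write $U_j=U_{\pi_j}$. The output $\pi$ lists the first $b_j$ vertices of $\pi_j$ for $j=-1,\dots,J$, skipping repetitions.

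Let $P_j=\sum_{i<j}b_i$. Then $U_\pi(P_j+t)\le U_j(\min\{t,b_j\})$ for all $t\ge 0$. Cutting the time axis at the points $P_j+5a_j$ gives
$$\operatorname{cost}(\pi)\le\sum_{j=-1}^J\Big(\int_{5a_j}^{b_j}U_j+5a_{j+1}U_j(b_j)\Big)\le(1+10\epsilon)\sum_{j=-1}^J\int_{5a_j}^{b_j}U_j .$$
The last step uses that $U_j$ is nonincreasing, $5a_{j+1}=5\epsilon b_j$, and $b_j-5a_j\ge b_j/2$. Next,
$$\sum_{j=-1}^J\Big(a_jU^*(a_j)+\int_{a_j}^{b_j}U^*\Big)\le\mathrm{OPT}+\sum_{j\ge0}\Big(a_jU^*(a_j)+\int_{a_j}^{ka_j}U^*\Big).$$
Added over all $k$ shifts, the last sum is at most $\sum_{i\ge0}k^iU^*(k^i)+\mathrm{OPT}\le3\,\mathrm{OPT}$. Hence it is at most $3\epsilon\,\mathrm{OPT}$ for some shift.

There are at most $n$ calls to Theorem 2 per shift, and we may assume $\mathrm{OPT}\ge1$. So the ratio is at most $(1+10\epsilon)\big((1+\epsilon)(1+3\epsilon)\beta\gamma+\epsilon\big)$, which is below $5/3$ for large $k$. ∎

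## 3 Bounded Windows via Cone Program Relaxation

In this section we prove Theorem 2. Section 3.1 defines the relaxation and Section 3.2 states the algorithm. Section 3.3 explains the rounding informally, Section 3.4 analyzes it, and Section 3.5 comments on its limits.

Let $R=\lceil(64L^4/\epsilon)^2\rceil$. If $a\le R+1$, then $b$ is a constant and we enumerate the first $b$ vertices. So assume $a\ge R+2$.

### 3.1 The Cone Program

Each vertex $v$ has a label $T_v\in\Lambda=\{0,a,2a,\dots,b\}$, where the label $b$ means "after the window". For every set of at most $R+2$ vertices, the program has a joint distribution of their labels. These distributions must agree on common subsets, and we denote all of them by $\mu$. A *partial labeling* $\mathcal E$ is an event that fixes the labels of at most $R$ vertices, possibly none.

The program (CP) minimizes
$$\operatorname{val}(\mu)=\sum_{uv\in E}w_{uv}\,\mathbf E_\mu\big[\min\{T_u,T_v\}\big]$$
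subject to the following constraints for every partial labeling $\mathcal E$:
$$\sum_{v}\mu(\mathcal E,\ T_v\le t)\le(t+a)\,\mu(\mathcal E)\qquad\text{for all }t\in\Lambda\setminus\{b\},\tag{1}$$
$$\big[\mu(\mathcal E,\ T_u=\ell,\ T_v=\ell')\big]_{(u,\ell),(v,\ell')\in V\times\Lambda}\ \succeq\ 0.\tag{2}$$

**Lemma 3.** *A feasible $\mu$ with $\operatorname{val}(\mu)\le aU^*(a)+\int_a^bU^*+\epsilon/(4n)$ can be found in polynomial time.*

**Proof:** The labeling $T_v=\min\{b,\ a\lfloor(\pi^*(v)-1)/a\rfloor\}$ is feasible. Its value is $\sum_{i=1}^LaU^*(ia)\le aU^*(a)+\int_a^bU^*$.

The program has polynomial size. Consider the product distribution in which every label below $b$ has probability $1/(nL)$. All its probabilities are positive, and the left side of (1) is at most $(R+1)\mu(\mathcal E)$. Its matrices in (2) have only the kernel forced by the consistency equations. It is therefore a relative interior point with inverse polynomial margins, and the ellipsoid method [GLS88] finds a feasible point within the stated additive error. ∎

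### 3.2 Algorithm

For the current solution $\mu$, write
$$x_v(t)=\mu(T_v\le t),\qquad x_v^{-1}(y)=\min\{t\in\Lambda:x_v(t)\ge y\}.$$
Given $T_v=t$, draw a *rank* $r_v$ uniformly from $[\mu(T_v<t),\,\mu(T_v\le t)]$, with independent randomness for different vertices. Then $r_v$ is uniform on $[0,1]$, and almost surely $T_v\le t$ if and only if $r_v\le x_v(t)$. Let $\sigma_v=\operatorname{sgn}(r_v-\frac12)$ and $\rho_{uv}=\mathbf E_\mu[\sigma_u\sigma_v]$. This number depends only on the distribution of the pair $(T_u,T_v)$.

**Algorithm 1: Rounding the cone program.**

1. Compute $\mu$ by Lemma 3.
2. Choose $i\in\{0,\dots,R-1\}$ uniformly and repeat the following $i$ times. Pick at most one vertex, each $u$ with probability $\mu(T_u<b)/b$. If $u$ is picked, sample its label from $\mu$ and condition $\mu$ on it.
3. For the conditioned $\mu$, sample a centered Gaussian vector $(g_v)_{v\in V}$ with covariance matrix $(\rho_{uv})$. Sample independent uniform variables $\xi_v,\xi'_v\in[0,1]$.
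4. Set $q_v=\Phi(g_v)$ if $g_v>0$, and $q_v=\xi_v/2$ otherwise.
5. Set $\tau_v=x_v^{-1}(2q_v/3)$. If $q_v>3/4$, replace $\tau_v$ by $\min\{\tau_v,\ \frac{15}{2}\,x_v^{-1}(\xi'_v/2)\}$.
6. Return the vertices in nondecreasing order of $\tau_v$.

### 3.3 Intuitions on the Algorithm

Suppose both endpoints of an edge are half scheduled by time $t$, and the relaxation regards the edge as covered. Independent rounding must double the marginals to cover it surely. In (CP) the two halves are complementary events, so $g_u=-g_v$, and the edge would be covered without any inflation.

A fully covered edge can have $\rho_{uv}>-1$ only if one of its marginals exceeds $1/2$. Step 5 inflates the marginals by $3/2$. The more correlation is lost, the closer such an endpoint is to being taken surely. We will see that the edge is missed with probability at most $1/104$.

The second time in Step 5 is a fallback for these rare misses. It is cheap because it is delayed and applies only with probability $1/4$. The independent choice in Step 4 limits the damage on edges with positive correlation.

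### 3.4 Analysis

We first fix the outcome of Step 2. The conditioned $\mu$ satisfies (1) and (2) for the empty partial labeling.

**Analysis of Step 3.** Let $\phi_v(\ell)=\mathbf E[\sigma_v\mid T_v=\ell]\in[-1,1]$, with $\phi_v(\ell)=0$ if $\ell$ has probability zero. By (2), the covariance matrix of the variables $\phi_v(T_v)$ is positive semidefinite. Its off-diagonal entries are $\rho_{uv}$, and its diagonal entries are at most $1=\rho_{vv}$. So Step 3 is well defined.

Fix an edge $uv$. Let $\rho=\rho_{uv}$ and $z(t)=\mu(T_u>t,\ T_v>t)$. Thus $z$ is the probability that $r_u>x_u$ and $r_v>x_v$. Both ranks exceed $1/2$ with probability $(1+\rho)/4$. Union bounds therefore give, at every time $t$,
$$z\ge1-x_u-x_v,\qquad z\ge\frac{1+\rho}{4}-\Big(x_u-\frac12\Big)_+-\Big(x_v-\frac12\Big)_+ .\tag{3}$$

**Analysis of Steps 4 and 5.** Let $N(s)=|\{v:\tau_v\le s\}|$.

**Lemma 4.** *For $0\le s<b$, we have $\mathbf E[N(s)]\le\beta s+2a$.*

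**Proof:** Each $q_v$ is uniform on $[0,1]$, so $\Pr[\tau_v\le s]\le\frac32x_v(s)+\frac14\cdot2x_v(2s/15)$. Sum over $v$ and apply (1). ∎

For $A,B\in[0,1]$, let $F_\rho(A,B)=\Pr[q_u>1-A,\ q_v>1-B]$, where $g_u$ and $g_v$ have correlation $\rho$. Let
$$\theta_0(A,B)=\tfrac83\Big[\big(\tfrac14-A\big)_++\big(\tfrac14-B\big)_+\Big].$$
The next lemma contains all the Gaussian estimates for a single edge. It is proved in Appendix A.

**Lemma 5.** *Let $A,B\in(0,1]$, $z\in[0,1]$ and $\rho\in[-1,1]$ satisfy*
$$A+B\le\frac{1+3z}{2},\qquad 1+\rho\le4z+\theta_0(A,B).\tag{4}$$
*Let $\chi=1$ if $\rho\le1/3$, and $\chi=0$ otherwise.*

*(a) If $A,B\ge1/4$, then $16F_\rho(A,B)\le17z-\chi\min\{1,2z\}$.*

*(b) If $A\le1/4$, then $F_\rho(A,B)\le z+\chi/104$.*

**Lemma 6.** *For every edge $uv$, we have $\mathbf E[\min\{\tau_u,\tau_v\}]\le\gamma\,\mathbf E_\mu[\min\{T_u,T_v\}]$.*

**Proof:** Let $\hat z(t)=\Pr[\tau_u>t,\ \tau_v>t]$. We must show $\int_0^\infty\hat z\le\gamma\int_0^\infty z$.

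At time $t$, put $A=1-\frac32x_u(t)$ and $B=1-\frac32x_v(t)$. If $A\le0$ or $B\le0$, then $\hat z(t)=0$. Otherwise $\hat z(t)\le F_\rho(A,B)$, and (3) is exactly (4).

Assume without loss of generality that $m:=x_u^{-1}(1/2)\le x_v^{-1}(1/2)$. The function $\psi(t)=(1-2x_u(t))_+$ is nonincreasing and vanishes for $t\ge m$.

For $t<m$, both marginals are below $1/2$, so $A,B\ge1/4$. Also, (3) gives $\psi\le\min\{1,2z\}$. By Lemma 5(a),
$$\int_0^m\hat z\le\frac{17}{16}\int_0^mz-\frac{\chi}{16}\int_0^m\psi .\tag{5}$$

For $t\ge m$, the event $\tau_u>t$ implies $q_u>\frac32x_u(t)\ge\frac34$, so $u$ has a fallback time. That time exceeds $t$ with probability $\psi(2t/15)$, independently of $(q_u,q_v)$. By Lemma 5(b),
$$\hat z(t)\le z(t)+\frac{\chi}{104}\,\psi(2t/15).$$
Since $\psi$ is nonincreasing,
$$\int_m^\infty\psi(2t/15)\,dt=\frac{15}{2}\int_{2m/15}^m\psi\le\frac{13}{2}\int_0^m\psi .$$
Hence $\int_m^\infty\hat z\le\int_m^\infty z+\frac{\chi}{16}\int_0^m\psi$. Adding (5) proves the lemma. ∎

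**Analysis of Step 2.** By (1), $\sum_u\mu(T_u<b)\le b$ holds throughout, so the step is well defined. Its purpose is to make $N(s)$ concentrated.

**Lemma 7.** *With probability at least $1-\epsilon/4$ over Steps 2–5, we have $N(s)\le\beta s+5a$ for all $s\in[0,b-a]$.*

**Proof:** Let $c_{u\ell,v\ell'}$ be the covariance under $\mu$ of the indicators of $T_u=\ell$ and $T_v=\ell'$. Define
$$D=\sum_{u,v}\ \sum_{\ell,\ell'<b}c_{u\ell,v\ell'}^2,\qquad \Psi=\sum_v\sum_{\ell<b}\mu(T_v=\ell)^2\in[0,b].$$
Conditioning on a sampled label of $u$ increases $\Psi$ in expectation by
$$\sum_{v}\sum_{\ell'<b}\sum_{\ell}\frac{c_{u\ell,v\ell'}^2}{\mu(T_u=\ell)}\ \ge\ \frac1{\mu(T_u<b)}\sum_v\sum_{\ell,\ell'<b}c_{u\ell,v\ell'}^2 ,$$
where labels of probability zero contribute nothing. So one iteration of Step 2 increases $\Psi$ in expectation by at least $D/b$. The total increase over $R$ iterations is at most $b$. After a uniformly random number of iterations, we therefore have $\mathbf E[D]\le b^2/R$.

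Fix the outcome of Step 2. For $u\ne v$,
$$\rho_{uv}=\sum_{\ell,\ell'<b}\big(\phi_u(\ell)-\phi_u(b)\big)\big(\phi_v(\ell')-\phi_v(b)\big)\,c_{u\ell,v\ell'},$$
so $\sum_{u\ne v}\rho_{uv}^2\le16L^2D$.

Fix $s\in\Lambda\setminus\{b\}$ and let $y_v=\Pr[\tau_v\le s]$. Lemma 4 gives $\sum_vy_v\le2b$. Gebelein's inequality states that functions of two $\rho$-correlated standard normals have correlation at most $|\rho|$. Given $g$, the times $\tau_v$ are independent, and the law of $\tau_v$ depends only on $g_v$. So the events $\tau_u\le s$ and $\tau_v\le s$ have covariance at most $|\rho_{uv}|\sqrt{y_uy_v}$. By Cauchy–Schwarz,
$$\operatorname{Var}N(s)\le2b+8Lb\sqrt D .$$

Now apply Chebyshev's inequality with Lemma 4, average over Step 2, and sum over the $L$ values of $s$. The probability that $N(s)>\beta s+3a$ for one of them is at most
$$\frac{L}{a^2}\Big(2b+\frac{8Lb^2}{\sqrt R}\Big)=\frac{2L^2}{a}+\frac{8L^4}{\sqrt R}\le\frac\epsilon4 .$$
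For any other $s\le b-a$, round $s$ up to a multiple of $a$ and use $\beta<2$. ∎

**Analysis of Step 6.** Let $\mu_0$ be the solution found in Step 1. Conditioning preserves the objective value in expectation. By Lemma 6 and Markov's inequality,
$$\sum_{uv\in E}w_{uv}\min\{\tau_u,\tau_v\}\le(1+\epsilon)\gamma\operatorname{val}(\mu_0)$$
holds with probability at least $\epsilon/2$. With probability at least $\epsilon/4$, the event of Lemma 7 holds as well.

In that case, for $0\le s\le b-a$, every edge with $\min\{\tau_u,\tau_v\}\le s$ is covered by time $\beta s+5a$. Substituting $t=\beta s+5a$,
$$\int_{5a}^bU_\pi(t)\,dt\le\beta\sum_{uv\in E}w_{uv}\min\{\tau_u,\tau_v\}\le(1+\epsilon)\beta\gamma\operatorname{val}(\mu_0).$$
We repeat Steps 2–6 independently $\lceil n/\epsilon\rceil$ times and keep the ordering with the smallest integral. Together with Lemma 3, this proves Theorem 2. ∎

### 3.5 Discussion

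The constants $3/2$ and $15/2$ were chosen so that the analysis can be checked by hand, and we do not expect $5/3$ to be optimal. The exponent of the running time is a large constant. Its size comes from the conditioning and the shifting, since Lemmas 4 and 6 use only distributions on pairs.

## 4 Hardness via Weighted Copies

Let $\Gamma(r)$ be the probability that two standard normals with correlation $-3/4$ are both at most $\Phi^{-1}(r)$. We use the following result. It is the main reduction of [AKS11] with bias $3/7$, stated with a weaker completeness guarantee. Loops have negligible weight in that construction, and we delete them.

**Lemma 8 ([AKS11]).** *Assume the UGC and fix $\epsilon>0$. Let $H$ be a graph whose vertex weights and edge weights each sum to 1. It is NP-hard to distinguish the following cases.*

- *Yes: some vertex set of weight at most $4/7+\epsilon$ covers edges of weight at least $1-\epsilon$.*
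- *No: for every $r\in[0,1]$, every vertex set of weight $r$ induces edges of weight at least $\Gamma(r)-\epsilon$.*

Differentiation gives $\Gamma'(r)=2\Phi\big(\sqrt7\,\Phi^{-1}(r)\big)$. Define
$$I=\int_0^1\sqrt{\Gamma'(r)}\,dr\le1,\qquad \alpha=\frac74I^2=\frac72\Big(\mathbf E\sqrt{\Phi(\sqrt7Z)}\Big)^2 .$$
The last expectation is a one-dimensional integral with numerical value $0.5944\ldots$, so $\alpha>1.236$.

**Theorem 9.** *Under the UGC, it is NP-hard to approximate MSVC in unweighted simple graphs within any constant smaller than $\alpha$.*

**Proof:** Fix a large integer $J$ and let $\epsilon=1/J$. Take disjoint copies $H_1,\dots,H_J$ of $H$, and multiply the edge weights of $H_j$ by $j^{-2}$. For a vertex set $S$, let $t(S)$ be its weight and $U(S)$ the weight of the edges it leaves uncovered. We measure time by vertex weight.

In the Yes case, list the near-covers of $H_1,\dots,H_J$ in this order, followed by the remaining vertices. The cost is at most
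$$\sum_{j=1}^Jj^{-2}\cdot\frac47j+O(\epsilon J)=\frac47\ln J+O(1).$$

In the No case, let $r_j$ be the weight of the vertices of $H_j$ outside $S$, and let $\lambda\in(0,1]$. Then
$$U(S)+\lambda t(S)\ge\sum_{j=1}^J\Big(\frac{\Gamma(r_j)}{j^2}+\lambda(1-r_j)\Big)-2\epsilon\ge\sum_{j=1}^J\int_0^1\min\Big\{\frac{\Gamma'(r)}{j^2},\lambda\Big\}dr-2\epsilon .$$
For $c\ge0$, comparison with $\int_0^\infty\min\{c/y^2,\lambda\}\,dy=2\sqrt{c\lambda}$ shows that $\sum_{j=1}^J\min\{c/j^2,\lambda\}\ge2\sqrt{c\lambda}-\lambda-c/J$. Therefore
$$U(S)+\lambda t(S)\ge2I\sqrt\lambda-\lambda-O(1/J).\tag{6}$$
Take $\lambda=I^2/t^2$ for $t\in[1,J]$. At time $t$, every ordering leaves weight at least $I^2/t-I^2/t^2-O(1/J)$ uncovered. Integrating over $[1,J]$, every ordering costs at least $I^2\ln J-O(1)$.

It remains to remove the weights. Round the vertex weights up to positive multiples of $1/K$. Split each vertex into copies of weight $1/K$, and spread each edge weight evenly over the pairs of copies. Choose a prime $P$ and round each edge weight to $d_e/P$, with $d_e\in\{0,\dots,P\}$.

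Now replace each vertex by a copy of $\mathbb F_P^2$. For an edge $e=uv$, join $(u,\xi)$ to $(v,\eta)$ when $\xi_1\eta_1+\xi_2+\eta_2\in\{0,\dots,d_e-1\}$. Each value of this expression defines a point–line incidence graph, which is $P$-regular with second singular value $\sqrt P$. So subsets of densities $s_u$ and $s_v$ are joined by $d_eP^3(s_us_v\pm P^{-1/2})$ edges.

Count each vertex of this simple graph as $1/(KP^2)$ and each edge as $P^{-4}$. Given a vertex set $S'$ in it, form a random set $S$ of original vertices. Each vertex is included independently, with probability equal to the fraction of its descendants that lie in $S'$. For polynomially large $K$ and $P$, we have $t(S')=\mathbf E[t(S)]\pm\epsilon$ and $U(S')=\mathbf E[U(S)]\pm\epsilon$.

Since (6) is linear in $U$ and $t$, it also holds for $S'$. The bound in the Yes case changes by $O(\epsilon J)=O(1)$. The ratio between the bounds in the two cases tends to $\alpha$ as $J\to\infty$. ∎

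## Appendix A: Proofs Omitted in Section 3

### A.1 Gaussian Estimates

Let $Q(A)=\Phi^{-1}(1-A)$, which is convex and decreasing on $(0,1/2]$. Let $\theta=1+\rho$. Given $g_u$, the probability that $q_u>1-A$ is
$$\mathbf 1[g_u>Q(A)]\quad\text{if }A\le\tfrac12,\qquad (2A-1)+2(1-A)\,\mathbf 1[g_u>0]\quad\text{if }A\ge\tfrac12.\tag{7}$$
We also use Plackett's identity,
$$\frac{\partial}{\partial\rho}\Pr[g_u>h,\ g_v>h']=\frac1{2\pi\sqrt{1-\rho^2}}\exp\Big(-\frac{h^2-2\rho hh'+h'^2}{2(1-\rho^2)}\Big).\tag{8}$$
We record five facts about $F=F_\rho(A,B)$.

**(F1)** $F$ is nondecreasing in $A$, $B$ and $\rho$, and $F\le\min\{A,B\}$. In particular, $F\le AB$ for $\rho\le0$.

**(F2)** For $\rho\ge0$, Gebelein's inequality gives $F\le AB+\rho\sqrt{AB}$. With $\omega=\frac2\pi\arcsin\rho$, using (7) and bounding the exponential in (8) by 1 gives
$$F\le AB+\omega\min\{\tfrac12,1-A\}\min\{\tfrac12,1-B\}.$$

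**(F3)** For $\rho\le0$, the difference $F-AB$ is nonincreasing in $A$ and in $B$ on $(0,1/2]^2$. Indeed, $AB-F$ is the integral of (8) from $\rho$ to $0$, and the integrand decreases in $h,h'\ge0$.

**(F4)** If $A+B\le1/2$, then $F_{-1}(A,B)=0$, and $\partial F/\partial\rho\le1/9$ for $\rho\le0$. Indeed, $h+h'\ge2Q(1/4)>4/3$, and the exponent in (8) is at most $-(h+h')^2/(4\theta)$. So (8) is at most
$$\frac{e^{-4/(9\theta)}}{2\pi\sqrt\theta}\le\frac{1}{2\pi\sqrt{8e/9}}<\frac19 .$$

**(F5)** Let $M(y)=\mathbf E(Z-y)_+$. For $A,B\le1/2$ and $0<\theta\le1$, with $\Sigma=Q(A)+Q(B)$,
$$F\le\sqrt{\frac{2\theta}{\pi(2-\theta)}}\ M\Big(\frac{\Sigma}{\sqrt{2\theta}}\Big).$$
To see this, note that $g_u+g_v$ and $g_u-g_v$ are independent, with variances $2\theta$ and $2(2-\theta)$. Given the sum, the difference must lie in an interval of length $2(g_u+g_v-\Sigma)_+$. Its density is at most $1/\sqrt{4\pi(2-\theta)}$.

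**Lemma 10.** *If $0<A\le1/4$, $0<B\le1/2-A$ and $\theta\le\min\{1,\theta_0(A,B)\}$, then $F\le1/104$.*

**Proof:** By (F4) we may assume $\theta>0$. Note that $\Sigma\ge c+d\theta$ with $c,d>0$ implies $\Sigma/\sqrt{2\theta}\ge\sqrt{2cd}$. We use the following rounded values of the normal quantile function.

| $y$ | $0.04$ | $0.075$ | $0.125$ | $0.425$ | $0.46$ |
|---|---|---|---|---|---|
| $Q(y)$ | $1.7507$ | $1.4395$ | $1.1503$ | $0.1891$ | $0.1004$ |
| $-Q'(y)$ | | $7.064$ | $4.858$ | $2.552$ | |

We also use $M(1.68)<0.0192$, $M(1.74)<0.0166$ and $M(1.9)<0.0111$.

Suppose first that $B\le1/4$. Then $(A+B)/2=\frac14-\frac3{16}\theta_0$. Convexity and the tangent to $Q$ at $1/8$ give
$$\Sigma\ge2Q\big(\tfrac14-\tfrac3{16}\theta_0\big)\ge1.08+1.8\,\theta .$$
By (F5), $F\le\sqrt{2/\pi}\,M(1.9)<0.009$.

Now suppose that $B>1/4$. Then $A=\frac14-\frac38\theta_0$ and $\theta_0<2/3$. By (F1) we may take $\theta=\theta_0$ and $B=\frac12-A$. Thus
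$$\Sigma=\Sigma(\theta)=Q\big(\tfrac14-\tfrac38\theta\big)+Q\big(\tfrac14+\tfrac38\theta\big),$$
which is convex in $\theta$. Its tangent at $\theta=7/15$ has slope above $1.69$ and gives $\Sigma\ge0.838+1.69\,\theta$.

- If $\theta\le0.56$, then (F5) gives $F\le\frac12M(1.68)<0.0096$.
- If $\theta>0.56$, then $\Sigma\ge\Sigma(0.56)+1.69(\theta-0.56)\ge0.9+1.69\,\theta$. Since $\theta<2/3$, (F5) gives $F\le M(1.74)/\sqrt\pi<0.0094$.

All three bounds are below $1/104$. ∎

### A.2 Proof of Lemma 5(a)

Here $\theta_0=0$, so $\rho\le4z-1$. By (F1) we may increase $A$ and $B$ until $A+B=(1+3z)/2$. Then
$$16AB\le(1+3z)^2,\qquad 16(1-A)(1-B)\le9(1-z)^2 .$$
When $\chi=1$, the required bound on $16F$ is $15z$ for $z\le1/2$, and $17z-1$ for $z\ge1/2$. Whenever we compare a convex quadratic with a linear function below, it suffices to check the endpoints of the interval.

**Case $\rho\le0$.** By (F1), $16F\le(1+3z)^2$. This is at most $15z$ on $[1/6,1/2]$, and at most $17z-1$ on $[1/2,1]$. If $z\le1/6$, then $A,B\le1/2$, and (F3) and (F4) give
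$$16F\le16F_\rho\big(\tfrac14,\tfrac14\big)+16AB-1\le\tfrac{64}9z+6z+9z^2\le15z .$$

In the remaining cases $\rho>0$, so $z>1/4$. By (F2),
$$16F\le(1+3z)^2+\omega\min\{4,\ 9(1-z)^2\}.\tag{9}$$
By convexity of arcsine, $\omega\le2\rho/3$ for $\rho\le1/2$, and $\omega\le(4\rho-1)/3$ for $\rho\ge1/2$.

**Case $0<\rho\le1/3$.** For $z\in[1/4,1/3]$, (9) gives $16F\le(1+3z)^2+\frac83(4z-1)\le15z$. For $z\ge1/3$, use $\omega\le2/9$ to get $16F\le3+2z+11z^2$. This is at most $15z$ on $[1/3,1/2]$, and at most $17z-1$ on $[1/2,1]$.

**Case $\rho>1/3$.** Now $z>1/3$, and we need $16F\le17z$. We apply (9) on three intervals.

- For $z\le3/8$, we have $\omega\le1/3$, so $16F\le4+12z^2\le17z$.
- For $3/8\le z\le1/2$, we have $\omega\le(16z-5)/3$, so $16F-17z\le(2z-1)(24z^2-39z+14)\le0$.
- For $z\ge1/2$, we have $\omega\le1$, so $16F-17z\le(2z-1)(9z-10)\le0$. ∎

### A.3 Proof of Lemma 5(b)

**Case $\rho\le0$ and $B>1/2$.** By (4), $A<\frac32z$ and $B\le\frac12-A+\frac32z$. Hence
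$$F\le AB\le\tfrac32z\big(\tfrac12-A\big)+\tfrac32zA=\tfrac34z .$$

**Case $\rho\le0$ and $B\le1/2$.** Replace $B$ by $\min\{B,\frac12-A\}$. This leaves $\theta_0$ unchanged. By (4) and (F3), it lowers $F$ by at most $A\cdot\frac32z\le\frac38z$. Next replace $\theta$ by $\min\{\theta,\theta_0\}$. By (4) and (F4), this lowers $F$ by at most $\frac49z$. Lemma 10 applies to the new parameters, so the original value is at most
$$\tfrac1{104}+\tfrac38z+\tfrac49z\le z+\tfrac1{104}.$$

**Case $\rho>0$ and $B\ge1/4$.** By (4), $z\ge\frac1{12}+\frac23A\ge A\ge F$.

**Case $\rho>0$ and $B<1/4$.** Let $C=(A+B)/2\le1/4$. Then (4) gives $\rho\le4z+\frac13-\frac{16}3C$. If $\rho>1/3$, this implies $z\ge\frac43C\ge F$. Otherwise $\chi=1$, and (F2) gives
$$F\le C^2+\rho C\le4zC+\frac C3-\frac{13}3C^2\le z+\frac1{156}.$$
This completes the proof of Lemma 5. ∎
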